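\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{note}[thm]{Note}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\LT}{\mathsf{LT}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\WUF}{\mathsf{WUF}}
\newcommand{\HS}{\mathrm{HS}}

\title[Short proofs on \L o\'s's Theorem without AC]
{Short proofs on \L o\'s's Theorem without the Axiom of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
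\keywords{Axiom of Choice, \L o\'s's theorem, Symmetric extension, Ultrapower}
\subjclass[2020]{Primary 03C20, 03E25, 03E35, 03E55}

\begin{document}

\begin{abstract}
Usuba showed in $\ZF$ that \L o\'s's theorem holds as soon as all structures
are elementarily equivalent to their ultrapowers. He also showed that it is
compatible with failures of choice for pairs in the presence of non-principal
ultrafilters. We give simpler proofs of these results and of their companion
theorems. The equivalence comes from the Axiom of Extensionality. The
consistency results come from an elementary criterion for \L o\'s's theorem,
which removes the use of core model theory, saturated filters, elementary
embeddings, and an intermediate model.
\end{abstract}
\maketitle

\section{Introduction}
\emph{\L o\'s's theorem} \cite{L} describes truth in an ultraproduct. Given an
ultrafilter $U$ over $I$ and structures $M_i$ ($i\in I$) for one language, it
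says that
\begin{equation}\label{los}
\prod_{i\in I}M_i/U\models\varphi([\vec f\,])
\iff \{i\in I\mid M_i\models\varphi(\vec f(i))\}\in U
\end{equation}
for all formulas $\varphi$ and finite tuples $\vec f$ from $\prod_{i\in I}M_i$.
Some choice is needed for this: by Howard \cite{H}, the theorem and the Boolean
prime ideal theorem jointly imply $\AC$. The theorem alone does not, since it is
true in Blass's model \cite{B}, where all ultrafilters are principal.

Following Usuba \cite{U}, write $\LT1(M,U)$ if $M$ and its ultrapower ${}^IM/U$
satisfy the same sentences, and $\LT2(M,U)$ if \eqref{los} holds for this
ultrapower. The statements $\LT1$ and $\LT2$ assert these properties for all $M$
and $U$, and $\LT3$ asserts \eqref{los} for all ultraproducts with
$\prod_{i\in I}M_i\neq\emptyset$.

The five theorems below are the ones stated in the introduction of \cite{U}.
All of them are due to Usuba; our purpose is to simplify their proofs. No result
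of \cite{U} is assumed, and comparisons refer to its arXiv version. We begin in
Section \ref{sec3} with the basic equivalence.

\begin{thm}[In $\ZF$]\label{A}
$\LT1\iff\LT2\iff\LT3$.
\end{thm}

We write $\LT$ for any of the three. The proof in \cite{U} is already short. It
codes a family $\{A_i\mid i\in I\}$ into an auxiliary structure with two
relations, in order to choose from almost all $A_i$. We dispense with the coding.
The family is itself an element of an ultrapower of $\seq{V_\theta;\in}$, and
Extensionality says that this element has a member. The idea of testing choice
on ultrapowers of $\in$-structures goes back to Spector \cite{Sp}, who treated
models of $\ZF$.

For a single structure the equivalence can fail.

\begin{thm}[In $\ZF$]\label{B}
\begin{enumerate}
\item Assume that the Countable Choice $\AC_\om$ fails, and let $U$ be a
non-principal ultrafilter over $\om$. Then some structure $M$ satisfies
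$\LT1(M,U)$ but not $\LT2(M,U)$.
\item $\LT$ holds if and only if $\LT1(M,U)$ implies $\LT2(M,U)$ for all $M$
and $U$.
\end{enumerate}
\end{thm}

In \cite{U} each part has its own structure, which is compared with its
ultrapower in a forcing extension. In Section \ref{sec4} one equivalence
relation serves for both parts, and there is no forcing.

The largest simplification concerns the next two theorems. Let $\WUF$ say that
all infinite sets carry non-principal ultrafilters, and $\WUF(?)$ that at least
one set does. Let $\AC_{\ka,2}$ be choice for $\ka$-indexed families of
non-empty sets with at most two elements. Tachtsis \cite{T} derived $\AC_\om$
from $\LT+\WUF$ and asked whether choice for families of finite sets also
follows. It does not.

\begin{thm}\label{C}
The theory $\ZF+\LT+\WUF+\neg\AC_{\om_1,2}$ is consistent relative to $\ZFC$.
\end{thm}

\begin{thm}\label{D}
Relative to $\ZFC$ with a measurable cardinal, it is consistent with
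$\ZF+\LT+\neg\AC_{\om,2}$ that a measurable cardinal exists and all
ultrafilters are $\sigma$-complete.
\end{thm}

Usuba builds a symmetric extension in the style of Feferman \cite{F} and
Hayut--Karagila \cite{HK}, and then passes to an inner model of it. Adapting
Blass \cite{B}, he writes the index set of an ultrafilter as an increasing union
of well-orderable sets, and finds a piece of measure one. It then remains to
analyze the ultrafilters over all cardinals. For Theorem \ref{C} this is done
with $0^\#$ and Donder's theorem on regular ultrafilters \cite{D}. For Theorem
\ref{D} it is done with Tarski's theorem on saturated filters and by lifting
ultrapower embeddings.

Our main observation is that one should decompose $\bigcup_{i\in I}A_i$, the set
from which the choices are made, instead of the index set $I$. A single
well-orderable piece then meets almost all $A_i$, and $\LT$ follows at once
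(Lemma \ref{key}). Moreover, such decompositions exist in the symmetric
extension itself, because its group is abelian (Lemma \ref{chain}). Thus neither
the analysis of ultrafilters nor the inner model is needed. This is carried out
in Sections \ref{sec5} and \ref{sec6}.

Finally, Section \ref{sec7} gives the exact consistency strength. There a minimal
counterexample replaces the well-founded ultrapower used in \cite{U}.

\begin{thm}\label{E}
If one of the following theories is consistent, then all are:
\begin{enumerate}
\item $\ZF+\LT+\WUF(?)+\neg\AC_{\om,2}$.
\item $\ZF+\LT+\WUF(?)+\neg\AC_\om$.
\item $\ZFC+{}$``a measurable cardinal exists''.
\end{enumerate}
\end{thm}

\section{Preliminaries}
We argue in $\ZF$, except in the ground models of Sections \ref{sec5} and
\ref{sec6}. Cardinals are initial ordinals, and \emph{infinite} means not finite.

Let $U$ be an ultrafilter over $I$. A property holds for \emph{almost all} $i$ if
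it holds on a member of $U$. A function on $I$ is \emph{almost constant} if it is
constant on a member of $U$. For $h:I\to T$, the family
$h_*(U)=\{X\subseteq T\mid h^{-1}(X)\in U\}$ is an ultrafilter, which is
principal exactly when $h$ is almost constant.

The following form of choice was studied by Spector \cite{Sp}; see also
\cite[Section 3]{U} and \cite[Section 3.2]{DGK}.

\begin{define}
$\AC(U)$ is the statement: whenever $\{A_i\mid i\in I\}$ is an indexed family
with $A_i\ne\emptyset$ for almost all $i$, some function $g$ on $I$ has
$g(i)\in A_i$ for almost all $i$.
\end{define}

$U$ is \emph{$\la$-complete} if it is closed under intersections of sequences of
length $<\la$, and \emph{$\sigma$-complete} means $\om_1$-complete. A
\emph{measurable cardinal} is an uncountable cardinal $\la$ with a non-principal
$\la$-complete ultrafilter over it.

\begin{lemma}\label{complete}
Let $\la$ be an infinite cardinal. If every function from $I$ to an ordinal below
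$\la$ is almost constant, then $U$ is $\la$-complete.
\end{lemma}
\begin{proof}
Let $\gamma<\la$ and $X_\xi\in U$ for $\xi<\gamma$. Let $h(i)$ be the least $\xi$
with $i\notin X_\xi$, or $\gamma$ if there is none. Then $h:I\to\gamma+1$ is
almost constant. For $\xi<\gamma$ it omits the value $\xi$ on $X_\xi$. Hence
$\bigcap_{\xi<\gamma}X_\xi=h^{-1}(\{\gamma\})\in U$.
\end{proof}

\section{The three forms of \L o\'s's Theorem}\label{sec3}
Since $\LT3\Rightarrow\LT2\Rightarrow\LT1$ is trivial, Theorem \ref{A} is a
consequence of the following proposition.

\begin{prop}\label{equiv}
For an ultrafilter $U$ over $I$, the following are equivalent:
\begin{enumerate}
\item $\LT1(M,U)$ holds for every structure $M$.
\item $\AC(U)$.
\item \eqref{los} holds whenever $\prod_{i\in I}M_i\neq\emptyset$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) $\Rightarrow$ (2). Let $A_i\ne\emptyset$ for almost all $i$, and take $\theta$
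with all $A_i\in V_\theta$. The structure $\seq{V_\theta;\in}$ satisfies
Extensionality, hence so does its ultrapower. There $[i\mapsto A_i]$ differs from
$[i\mapsto\emptyset]$, which has no members. So $[i\mapsto A_i]$ has a member
$[g]$, that is, $g(i)\in A_i$ for almost all $i$.

(2) $\Rightarrow$ (3) is the usual induction on formulas. The atomic case holds by
the definition of the ultraproduct, and the connectives pass because $U$ is an
ultrafilter. For $\exists v\,\varphi$, put
$A_i=\{x\in M_i\mid M_i\models\varphi(x,\vec f(i))\}$. By the induction
hypothesis, the ultraproduct satisfies $\exists v\,\varphi(v,[\vec f\,])$ if and
only if some $g\in\prod_{i}M_i$ has $g(i)\in A_i$ for almost all $i$. By (2), this
holds if and only if $A_i\neq\emptyset$ for almost all $i$. (To put the function
given by (2) into $\prod_iM_i$, fix $h\in\prod_iM_i$ and replace each value
$g(i)\notin A_i$ by $h(i)$.)

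(3) $\Rightarrow$ (1). Apply \eqref{los} to sentences, with all $M_i=M$.
\end{proof}

In particular, $\LT$ holds if and only if $\AC(U)$ holds for every ultrafilter
$U$. We use $\LT$ in this form from now on.

\section{$\LT1(M,U)$ without $\LT2(M,U)$}\label{sec4}
Call a set with an equivalence relation \emph{ample} if each class is a singleton
or infinite, and there are infinitely many classes of both kinds.

\begin{lemma}\label{ample}
Any two ample structures are elementarily equivalent.
\end{lemma}
\begin{proof}
This is a standard back-and-forth argument. Consider the finite partial
isomorphisms $p$ such that the classes of $y$ and $p(y)$ are of the same kind for
all $y\in\dom(p)$. We can add any new $x$ to the domain of such a map. If $x$ is
equivalent to some $y\in\dom(p)$, the class of $p(y)$ is infinite, and we send
$x$ to an unused point of it. Otherwise we send $x$ into an unused class of the
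right kind. In the same way we can add any point to the range. By induction on
formulas, all these maps preserve all formulas, and the empty map is one of them.
\end{proof}

\begin{prop}\label{local}
If $\AC(U)$ fails, then some $M$ satisfies $\LT1(M,U)$ but not $\LT2(M,U)$.
\end{prop}
\begin{proof}
Let $\{A_i\mid i\in I\}$ witness the failure. Extend it to a family
$\{A_j\mid j\in J\}$, $J\supseteq I$, with $A_j$ empty for infinitely many $j$ and
non-empty for infinitely many $j$. Let $M=\seq{S;E}$, where
\[
S=\{\seq{j,t}\mid j\in J,\ t\in\{\emptyset\}\cup(A_j\times\om)\}
\]
and $E$ is equality of first coordinates. Clearly $M$ is ample.

Its ultrapower $M^*$ is again an equivalence relation. The constant functions with
values $\seq{j,\emptyset}$ lie in distinct classes, and the $j$-th of these is a
singleton exactly when $A_j=\emptyset$. If a class has two distinct elements, then
one of them is $[f]$ with $f(i)$ of the form $\seq{j_i,\seq{a_i,n_i}}$ for almost
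all $i$. Replacing every $n_i$ by $m$, for $m=0,1,\dots$, gives infinitely many
elements of this class. So $M^*$ is ample, and $\LT1(M,U)$ holds by Lemma
\ref{ample}.

Now let $e(i)=\seq{i,\emptyset}$. For almost all $i$, the formula
$\exists w\,(w\mathrel{E}v\wedge w\ne v)$ holds of $e(i)$ in $M$. A witness $[g]$
for $[e]$ in $M^*$ would have $g(i)\in\{i\}\times(A_i\times\om)$ for almost all
$i$, and so would choose from almost all $A_i$. Hence $\LT2(M,U)$ fails.
\end{proof}

\begin{lemma}[Tachtsis \cite{T}]\label{cc}
If $\AC(U)$ holds for some non-principal ultrafilter $U$ over $\om$, then
$\AC_\om$ holds.
\end{lemma}
\begin{proof}
Given non-empty sets $B_k$ ($k<\om$), take $g$ with $g(n)\in\prod_{k\le n}B_k$ for
almost all $n$, hence for infinitely many $n$. From $B_k$ choose $g(n)(k)$, where
$n$ is the least such number with $n\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
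In (1), $\AC(U)$ fails by Lemma \ref{cc}, so Proposition \ref{local} applies. In
(2), if $\LT$ holds then $\LT2(M,U)$ is always true. If $\LT$ fails, then some
$\AC(U)$ fails, and Proposition \ref{local} applies again.
\end{proof}

\section{Symmetric models of $\LT$ (I)}\label{sec5}
Theorems \ref{C} and \ref{D} both rest on the following criterion. A
\emph{$\ka$-chain} is a sequence $\seq{Y_\alpha\mid\alpha<\ka}$ with
$Y_\alpha\subseteq Y_\beta$ for $\alpha<\beta$.

\begin{lemma}\label{key}
$\LT$ holds if there is an infinite cardinal $\ka$ such that:
\begin{enumerate}
\item[(a)] Every set is covered by a $\ka$-chain of well-orderable sets.
\item[(b)] Every ultrafilter over $\ka$ contains a bounded subset of $\ka$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be an ultrafilter over $I$, and let $A_i\ne\emptyset$ for almost all $i$.
Cover $\bigcup_{i\in I}A_i$ by a chain $\seq{Y_\alpha\mid\alpha<\ka}$ as in (a).
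Let $h(i)$ be the least $\alpha$ with $A_i\cap Y_\alpha\ne\emptyset$, or $0$ if
$A_i=\emptyset$. By (b) for $h_*(U)$, there is $\alpha<\ka$ with $h(i)\le\alpha$
for almost all $i$. Then $Y_\alpha$ meets almost all $A_i$. Fix a well-ordering of
$Y_\alpha$, and let $g(i)$ be the least element of $A_i\cap Y_\alpha$, or
$\emptyset$ if there is none. This proves $\AC(U)$.
\end{proof}

We recall symmetric extensions in the special case that we need. Let
$V\models\ZFC$. In $V$, fix an infinite cardinal $\ka$, a poset $\bbP$ with
maximum $1$, an \emph{abelian} group $\calG$ of automorphisms of $\bbP$, and a
decreasing sequence $\seq{H_\alpha\mid\alpha<\ka}$ of subgroups of $\calG$. As
$\calG$ is abelian, these subgroups generate a normal filter. The group acts on
names by
$\pi\dot x=\{\seq{\pi\dot y,\pi p}\mid\seq{\dot y,p}\in\dot x\}$. The class $\HS$
of \emph{hereditarily symmetric} names is defined recursively: $\dot x\in\HS$ if
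some $H_\alpha$ fixes $\dot x$ and $\dom(\dot x)\subseteq\HS$. Let $G$ be
$(V,\bbP)$-generic, and put $N=\{\dot x^G\mid\dot x\in\HS\}$.

\begin{fact}[See Jech {\cite[Chapter 5]{J}}]
$N$ is a transitive model of $\ZF$, and $V\subseteq N\subseteq V[G]$. Each
$\pi\in\calG$ maps $\HS$ to itself and fixes all check names. If
$p\Vdash\varphi(\dot x_0,\dots,\dot x_n)$, then
$\pi p\Vdash\varphi(\pi\dot x_0,\dots,\pi\dot x_n)$.
\end{fact}

For a set $D\subseteq\HS$ in $V$, let $D^\bullet=D\times\{1\}$, a name for
$\{\dot y^G\mid\dot y\in D\}$. It is fixed by every subgroup under which $D$ is
invariant. We also use the following principle.
\begin{itemize}
\item[$(*)$] If $\seq{\dot y_\xi\mid\xi<\eta}\in V$ is a sequence of names in
$\HS$, all fixed by the same $H_\alpha$, then
$\seq{\dot y_\xi^G\mid\xi<\eta}\in N$.
\end{itemize}
Indeed, $H_\alpha$ fixes the canonical names for the pairs
$\seq{\xi,\dot y_\xi^G}$, and hence the canonical name for the set of these pairs.

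\begin{lemma}\label{chain}
In $N$, every set is covered by a $\ka$-chain of well-orderable sets.
\end{lemma}
\begin{proof}
Let $\dot S\in\HS$. In $V$, put
\[
D=\{\pi\dot y\mid\pi\in\calG,\ \dot y\in\dom(\dot S)\},\qquad
D_\alpha=\{\dot y\in D\mid H_\alpha\text{ fixes }\dot y\}.
\]
The sets $D_\alpha$ form a $\ka$-chain with union $D$, so the sets
$Y_\alpha=(D_\alpha^\bullet)^G$ form a $\ka$-chain covering $\dot S^G$. Each
$D_\alpha$ is invariant under $\calG$, because
$\sigma\pi\dot y=\pi\sigma\dot y=\pi\dot y$ for $\dot y\in D_\alpha$,
$\pi\in\calG$, and $\sigma\in H_\alpha$. Thus $\calG$ fixes every
$D_\alpha^\bullet$, and $\seq{Y_\alpha\mid\alpha<\ka}\in N$ by $(*)$. Applying
$(*)$ to an enumeration of $D_\alpha$ in $V$, we get in $N$ a map from an ordinal
onto $Y_\alpha$. So $Y_\alpha$ is well-orderable in $N$.
\end{proof}

We now specify the model, a variant of those in \cite{F,HK,U}. Let $\ka$ be
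regular in $V$. Let $\bbP$ consist of the partial functions $\ka\times\ka\to2$ of
size $<\ka$, ordered by reverse inclusion. In $V$, call $X\subseteq\ka\times\ka$
\emph{admissible} if each row $X_\alpha=\{\beta\mid\seq{\alpha,\beta}\in X\}$ is
bounded or co-bounded in $\ka$. Let $\pi_Xp$ be the result of flipping the values
of $p$ on $X\cap\dom(p)$. Since $\pi_X\pi_Y=\pi_{X\sd Y}$, the automorphisms
$\pi_X$ for admissible $X$ form an abelian group $\calG$. Put
\[
H_\alpha=\{\pi_X\in\calG\mid X_\beta=\emptyset\text{ for all }\beta<\alpha\}.
\]

One symmetry argument gives both the failure of choice and condition (b). The
flip of a tail is Feferman's \cite{F}, and for $\ka=\om$ the pairs below are the
ones used by Blass \cite{B}.

\begin{lemma}\label{pairs}
In $N$, $\AC_{\ka,2}$ fails and every ultrafilter over $\ka$ contains a bounded
set.
\end{lemma}
\begin{proof}
The name $\dot x_\alpha=\{\seq{\check\beta,p}\mid p(\alpha,\beta)=1\}$ for the
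$\alpha$-th generic set $x_\alpha\subseteq\ka$ is fixed by $H_{\alpha+1}$, and
$\pi_X\dot x_\alpha$ is a name for $x_\alpha\sd X_\alpha$. With $X$ ranging over
admissible sets, let
\[
\dot a_\alpha=\{\pi_X\dot x_\alpha\mid X_\alpha\text{ is bounded}\}^\bullet,\qquad
\dot b_\alpha=\{\pi_X\dot x_\alpha\mid X_\alpha\text{ is co-bounded}\}^\bullet.
\]
Their values $a_\alpha$ and $b_\alpha$ are forced to be non-empty and disjoint. An
automorphism $\pi_Y\in\calG$ fixes both names if $Y_\alpha$ is bounded, and
exchanges them otherwise. Hence both are in $\HS$, and $\calG$ fixes
$\{\dot a_\alpha,\dot b_\alpha\}^\bullet$. By $(*)$, the sequence
$F=\seq{\{a_\alpha,b_\alpha\}\mid\alpha<\ka}$ is in $N$.

Suppose $F$ has a choice function in $N$, with a name $\dot f$ fixed by
$H_\alpha$. Some $p\in G$ forces that $\dot f$ is a function and, say,
$\dot f(\check\alpha)=\dot a_\alpha$; the other case is symmetric. As $\ka$ is
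regular, there is $\xi<\ka$ such that $Y=\{\alpha\}\times(\ka\setminus\xi)$ is
disjoint from $\dom(p)$. Then $\pi_Y\in H_\alpha$ fixes $p$ and $\dot f$, and sends
$\dot a_\alpha$ to $\dot b_\alpha$. So $p$ also forces
$\dot f(\check\alpha)=\dot b_\alpha$, a contradiction.

Modulo bounded sets, the members of $a_\alpha$ equal $x_\alpha$ and the members of
$b_\alpha$ equal $\ka\setminus x_\alpha$. So, in $N$, an ultrafilter over $\ka$
with no bounded member would include exactly one of $a_\alpha$, $b_\alpha$ for each
$\alpha$. This would define a choice function for $F$.
\end{proof}

Since $\bbP$ is $\ka$-closed, $\ka$ is still a cardinal in $N$. Lemmas \ref{key},
\ref{chain}, and \ref{pairs} therefore give:

\begin{prop}\label{model}
$N\models\ZF+\LT+\neg\AC_{\ka,2}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{C}]
Take $\ka=\om_1$. The forcing adds no subsets of $\om$. Hence $\ka=\om_1^N$, and a
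non-principal ultrafilter over $\om$ from $V$ is still one in $N$. By Proposition
\ref{model}, only $\WUF$ remains to be checked. Work in $N$. By Lemma \ref{cc},
$\AC_\om$ holds, so every infinite set $S$ admits an injection $e:\om\to S$. If $W$
is a non-principal ultrafilter over $\om$, then $e_*(W)$ is one over $S$.
\end{proof}

\begin{note}
The symmetric extension in \cite[Section 5]{U} allows all flips $\pi_X$. Usuba
proves (b) for it, and leaves open whether it satisfies $\LT$. That group is
abelian too, so Lemmas \ref{key} and \ref{chain} show that it does.
\end{note}

\section{Symmetric models of $\LT$ (II)}\label{sec6}
Theorem \ref{D} is the case $\ka=\om$ of the same construction. The measurable
cardinal survives by the argument of L\'evy--Solovay \cite{LS}, which we include.

\begin{proof}[Proof of Theorem \ref{D}]
In $V$, let $W$ be a non-principal $\mu$-complete ultrafilter over an uncountable
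cardinal $\mu$, and take $\ka=\om$. By Proposition \ref{model}, $N$ satisfies
$\LT+\neg\AC_{\om,2}$. By Lemma \ref{pairs}, all ultrafilters over $\om$ in $N$ are
principal. So, for any ultrafilter in $N$, all functions into countable ordinals
are almost constant, and the ultrafilter is $\sigma$-complete by Lemma
\ref{complete}.

As $\bbP$ is countable, $\mu$ remains an uncountable cardinal. Suppose $\gamma<\mu$
and $p\Vdash\dot h:\check\mu\to\check\gamma$. In $V$, choose for each $\xi<\mu$ a
condition $q_\xi\le p$ and $\delta_\xi<\gamma$ with
$q_\xi\Vdash\dot h(\check\xi)=\check\delta_\xi$. Since $|\bbP\times\gamma|<\mu$, the
pair $\seq{q_\xi,\delta_\xi}$ has a fixed value $\seq{q,\delta}$ on some $X\in W$,
and $q$ forces $\dot h$ to be constant on $X$. By density, every $h:\mu\to\gamma$
in $V[G]$ is constant on a member of $W$. The case $\gamma=2$ shows that $W$
generates an ultrafilter in $N$. This ultrafilter is non-principal, and it is
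$\mu$-complete by Lemma \ref{complete}. So $\mu$ is measurable in $N$.
\end{proof}

\section{Consistency strength}\label{sec7}
For the lower bound, Usuba uses the familiar argument that an elementary embedding
which fixes all ordinals is the identity. We run that argument directly on
functions.

\begin{lemma}\label{rank}
If $U$ is a non-principal ultrafilter over $I$ and $\AC(U)$ holds, then some
function from $I$ to the ordinals is not almost constant.
\end{lemma}
\begin{proof}
Suppose otherwise. Then for each function $f$ on $I$ there is an ordinal $\rho(f)$
which is the rank of $f(i)$ for almost all $i$. The identity on $I$ is not almost
constant. Among the functions that are not almost constant, take $f$ with
$\alpha=\rho(f)$ least, and put
\[
a=\{x\in V_\alpha\mid x\in f(i)\text{ for almost all }i\}.
\]
As $f(i)\neq a$ for almost all $i$, $\AC(U)$ gives $g$ with $g(i)\in f(i)\sd a$ for
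almost all $i$. Then $\rho(g)<\alpha$, so $g$ is almost constant, with value
$x\in V_\alpha$ say. Thus $x\in f(i)\sd a$ for almost all $i$. But by the definition
of $a$, we have $x\in f(i)\iff x\in a$ for almost all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
By Theorem \ref{D}, the consistency of (3) gives that of (1), and (1) implies (2).
Now work in (2), and let $U$ be a non-principal ultrafilter over $I$. By Lemma
\ref{rank}, there is a least ordinal $\la$ such that some $h:I\to\la$ is not almost
constant. It is infinite since $U$ is an ultrafilter, and a cardinal by
minimality. By Lemma \ref{complete}, $U$ is $\la$-complete. So $W=h_*(U)$ is a
non-principal $\la$-complete ultrafilter over $\la$. As $\AC_\om$ fails, Lemma
\ref{cc} shows that $\la>\om$.

The inner model $L[W]$ satisfies $\ZFC$ and has $W\cap L[W]$ as an element (see
Kanamori \cite{K}). In $L[W]$ this set is a non-principal $\la$-complete
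ultrafilter over the uncountable cardinal $\la$. Hence $L[W]$ is a model of (3).
\end{proof}

\end{document}
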